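\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathbb F}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\lc}{\mathsf{lc}}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{qu*}{Question}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{exs}[equation]{Examples}

\title{Square-reflexive fields and valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

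\begin{document}

\begin{abstract}
Let $E$ be a nonreal field of characteristic different from $2$ whose finite extensions have finitely many square classes. It is shown that the local-global principle for isotropy over $E(X)$ is by itself equivalent to the square-reflexivity of $E$, and that it holds precisely when no henselisation of $E$ at a nontrivial valuation has an extension of even degree. Furthermore, every quasi-finite field of characteristic different from $2$ is weakly square-reflexive, and the quadratic closure of $\qq$ is not square-reflexive. This answers several questions of Becher and Gupta.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E81, 12E30, 12J10
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a field of characteristic different from $2$. We say that \emph{the local-global principle holds over $E(X)$} if every anisotropic quadratic form over $E(X)$ stays anisotropic over the completion at some $\zz$-valuation that is trivial on $E$. For finite $E$ this is an instance of the Hasse--Minkowski Theorem. For pseudo-algebraically closed $E$ it follows from work of Efrat \cite{Efr}.

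Becher and Gupta \cite{BG} related this principle to a property of polynomials. A square-free $f\in E[X]$ with leading coefficient $\lc(f)$ is \emph{square-reflexive} if each unit of $E[X]/(f)$ with norm in $E^{\times2}\cup\lc(f)E^{\times2}$ is represented, up to the square of a unit, by a polynomial modulo which $f$ is a square. The field $E$ is \emph{square-reflexive} if all its square-free polynomials are. The main theorem of \cite{BG} says that this is equivalent to the conjunction of two conditions: the local-global principle holds over $E(X)$, and all $5$-dimensional forms over $E(X)$ are isotropic.

This leaves open whether the second condition is needed, and which fields satisfy the principle. We settle both points for nonreal fields $E$ with \emph{finite square class groups}, by which we mean that $L^\times/L^{\times2}$ is finite for every finite extension $L/E$. This finiteness holds, for instance, whenever the absolute Galois group of $E$ is finitely generated.

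\begin{thmA}
Assume that $E$ is nonreal and has finite square class groups. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $E$ is square-reflexive.
\item The local-global principle holds over $E(X)$.
\item No henselisation of $E$ at a nontrivial valuation has a finite extension of even degree.
\end{enumerate}
\end{thmA}

For these fields the condition on $5$-dimensional forms is therefore a consequence of the local-global principle. Condition $(iii)$ is void for a finite field. The hypotheses cannot be removed: without finiteness, neither $(ii)$ nor $(iii)$ implies $(i)$, and $(iii)$ fails to do so even in cohomological $2$-dimension one (Examples~\ref{E:sharp}). The necessity of $(iii)$, however, is general. It is an analogue of the Frey--Prestel Theorem on pseudo-algebraically closed fields \cite[Section 11.5]{FJ}.

\begin{thmB}
Every square-reflexive field satisfies $(iii)$. In particular, the quadratic closure of $\qq$ is not square-reflexive.
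\end{thmB}

This gives negative answers to \cite[Questions 5.5 and 7.6]{BG}.

A field is \emph{weakly square-reflexive} if each square-free polynomial has a square-reflexive multiple. The first of the questions closing the introduction of \cite{BG} asks whether this holds for \emph{quasi-finite} fields, that is, perfect fields with exactly one extension of each degree. An argument for $\mathbb C(\!(t)\!)$, based on \cite{BG2}, is sketched there. We answer the question in full, including the case where $E$ has a henselian valuation of residue characteristic $2$.

\begin{thmC}
Assume that $E$ is quasi-finite. Then $E$ is weakly square-reflexive. It is square-reflexive if and only if it has no nontrivial henselian valuation.
\end{thmC}

By \cite[Theorem 5.7]{BG} it follows that, for quasi-finite $E$, any finitely many quaternion algebras over $E(X)$ have a common slot. For these fields we also obtain the main theorem of \cite{BG} one polynomial at a time (Corollary~\ref{C:single}).

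The valuations are produced in Section~\ref{S:line}, by an argument that draws on several sources. Ramsey theory was applied to multiplicative subgroups of finite index by Bergelson and Shapiro \cite{BS}, and Im and Larsen \cite{IL} used the Hales--Jewett Theorem to find points on split hyperelliptic curves. Valuations are obtained from subgroups of finite index, under different hypotheses, in the work of Rapinchuk and Segev, see \cite{ERS}. The use of intersections of valuation rings in a saturated extension follows Johnson \cite{Joh}. The return to the given field through a definable topology is an idea of Koenigsmann, see \cite{Dup}. A proof of the Elementary Type Conjecture has recently been announced in \cite{ETC}. We do not use it and have not compared the methods. Section~\ref{S:line} and Lemma~\ref{L:ubound} are close in spirit to that conjecture; they are included as tools, with full proofs, and no priority is claimed for them.

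Theorems A and B are proved in Section~\ref{S:lgp}, and Theorem C in Section~\ref{S:qf}. We do not decide whether quadratically closed fields are weakly square-reflexive, nor the following possible extension of Theorem C.

\begin{qu*}
Is every field with finite square class groups and of cohomological $2$-dimension at most $1$ weakly square-reflexive?
\end{qu*}

\section{Preliminaries}

Apart from residue fields of dyadic valuations, all fields have characteristic different from $2$. We refer to \cite{Lam} for quadratic forms and to \cite{EP} for valuations. For a field $K$, we write $\Gamma(K)$ for $K^\times/K^{\times2}$ in additive notation and $u(K)$ for the supremum of the dimensions of anisotropic forms. If $K$ is nonreal, then $u(K)\leq|\Gamma(K)|$.

Valuations may have any rank. For a valuation $v$ on $K$ we denote the value group, maximal ideal, residue field and henselisation by $vK$, $\mf m_v$, $\kappa_v$ and $K^v$. We call $v$ \emph{dyadic} if $v(2)>0$. The order of $vK/2vK$ is at most $|\Gamma(K)|$ and does not change in finite extensions. If $v$ is henselian, then $1+4\mf m_v\subseteq K^{\times2}$. If $v$ is nondyadic, then by Springer's Theorem a form over $K^v$ is anisotropic if and only if its residue forms are, so that
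$$u(K^v)=|vK/2vK|\cdot u(\kappa_v).$$

Set $F=E(X)$. Let $\mc P$ be the set of monic irreducible polynomials in $E[X]$ and $\mc P'=\mc P\cup\{\infty\}$. For $p\in\mc P'$ let $F_p$ be the completion, $E_p$ the residue field and $\partial_p:\kk_2F\to\Gamma(E_p)$ the tame symbol on Milnor's $K_2$ modulo $2$. The elements in the image of $\partial=(\partial_p)_{p\in\mc P'}$ are called \emph{ramification sequences}. We collect the main facts needed from \cite{BG}.

\begin{thm}[Becher--Gupta]\label{T:BG}
\begin{enumerate}[$(a)$]
\item $E$ is square-reflexive if and only if $u(F)\leq4$ and the local-global principle holds over $F$. In this case $u(E_p)\leq2$ for all $p\in\mc P'$.
\item A square-free $f$ is square-reflexive if and only if every ramification sequence $\rho$ with $\rho_p=0$ for all $p\in\mc P$ prime to $f$, and with $\rho_\infty$ either zero or the class of $\lc(f)$, equals $\partial\{f,g\}$ for some $g\in F^\times$.
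\item $E$ is square-reflexive if it is finite or if its perfect closure is square-reflexive.
\item If $E$ is square-reflexive, then the affine curve $Y^2=f(X)$ has a point of odd degree for every nonconstant square-free $f$.
\item If $E$ is weakly square-reflexive, then any finitely many elements of $\kk_2F$ are symbols with a common slot.
\item If $|\Gamma(L)|=2$ for all finite $L/E$, then the norm maps $\Gamma(L)\to\Gamma(E)$ are bijective, and the ramification sequences are the elements of $\bigoplus_{p\in\mc P'}\Gamma(E_p)$ with an even number of nonzero entries.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[6.9 and 2.12]{BG}, \cite[3.9]{BG}, \cite[5.4 and 6.10]{BG}, \cite[7.5]{BG}, \cite[5.7]{BG} and \cite[2.6 and 3.5]{BG}, respectively.
\end{proof}

\begin{lem}\label{L:dyadic}
Let $v$ be a henselian dyadic valuation on $K$ with $vK\subseteq\mathbb R$, and assume that $\Gamma(K)$ is finite. If $v$ is discrete, then $|\Gamma(K)|\geq8$ and $u(K)=4$. Otherwise $u(K)\leq2$, and for any $\eta>0$ every square class contains an element $d$ with $v(d-1)>v(4)-\eta$.
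\end{lem}

\begin{proof}
Let $v$ be discrete with uniformiser $\pi$. Elements $1+a\pi$ with distinct residues of $a$ lie in distinct square classes, so $\kappa_v$ is finite. The completion of $K$ is then a finite extension of $\qq_2$, and it has the same square classes and anisotropic forms as $K$.

Let $vK$ be dense, $d\in K^\times$ and $0<\eta<v(2)$. As $\Gamma(K)$ is finite, there are $x_1,x_2,w\in K$ with $0<v(dx_1^2)<v(dx_2^2)<\eta$ and $(1+dx_1^2)(1+dx_2^2)=w^2$. For $t=1+dx_1x_2$ and $y=w-t$ we get $d(x_1-x_2)^2=y(y+2t)$. Hence $2v(y)<\eta$, and
\begin{equation}\label{E:half}
d=s^2(1+z')\quad\text{for some } s,z'\in K \text{ with } v(z')>v(2)-\eta .
\end{equation}
Now consider $1+z$ with $0<v(z)<v(4)$. Apply \eqref{E:half} to $z$, with $\eta=v(z)/2$. Then $1+z=(1+s)^2-2s+s^2z'$, so the class of $1+z$ contains some $1+z_1$ with $v(z_1)=v(2)+v(z)/2$. Under iteration these values tend to $v(4)$.

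In particular, any two classes are represented by $1+x$ and $1+y$ with nonzero $x,y\in2\mf m_v$. As $(1+x)-x(1+y)=1-xy$ is a square, we have $\{1+x,-x(1+y)\}=0=\{1+x,-x\}$. Hence $\kk_2K=0$ and $u(K)\leq2$.
\end{proof}

\section{Square classes along a line}\label{S:line}

In this section $K$ is an infinite nonreal field for which $\Gamma=\Gamma(K)$ is finite. Let $c:K^\times\to\Gamma$ be the natural map. Given distinct $a_1,\dots,a_m\in K$, we call $\gamma\in\Gamma^m$ \emph{free} if for every $g\in\Gamma$ there are $x,t\in K$ with
$$c(x)=g\quad\text{and}\quad c(t+a_jx)=\gamma_j\ \text{ for } 1\leq j\leq m.$$
Dividing by $x$, we see that each tuple $\gamma+(g,\dots,g)$ is then of the form $(c(y+a_j))_j$ with $y\in K$. Our aim is the following result.

\begin{thm}\label{T:line}
\begin{enumerate}[$(a)$]
\item If $K^v$ is quadratically closed for every nontrivial valuation $v$, then for any distinct $a_1,\dots,a_m\in K$ the free tuples generate $\Gamma^m$.
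\item Every anisotropic form of dimension at least $3$ over $K$ stays anisotropic over $K^v$ for some nontrivial valuation $v$.
\end{enumerate}
\end{thm}

\begin{lem}\label{L:HJ}
Let $H\subseteq K$ contain a translate of every finite subset of $K$. Given $a_1,\dots,a_m\in K$ and $r\geq1$, there is a finite set $S\subseteq K$ such that every $r$-colouring of $S$ has a monochromatic subset $\{t+a_1\delta,\dots,t+a_m\delta\}$ with $t\in K$ and $\delta\in H$. Moreover, each square class satisfies the hypothesis on $H$.
\end{lem}

\begin{proof}
Choose $\delta_1,\delta_2,\dots$ successively such that all nonempty finite subsums lie in $H$. Apply the Hales--Jewett Theorem \cite{HJ} to the words $w\in\{1,\dots,m\}^n$, for $n$ large, coloured via $\sum_ka_{w(k)}\delta_k$. A monochromatic combinatorial line gives $t$ and $\delta$.

Now take $H=K^\times$ and colour by square classes, with a separate colour for $0$. Dividing by $\delta$ shows that each finite set has a translate within one class. Since $\Gamma$ is finite, one class serves for all finite sets, and by scaling so does every class.
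\end{proof}

Fix a $|K|^+$-saturated elementary extension $M$ of $K$. Then $\Gamma(M)=\Gamma$, and freeness can be tested in $M$. Saturation is used in the following form: if an intersection of at most $|K|$ definable sets lies in a union of at most $|K|$ definable sets, then finitely many sets on each side suffice.

Call $A\subseteq M$ \emph{thick} if for every finite $S\subseteq K$ there is $t\in M$ with $t+S\subseteq A$. Call $A$ \emph{small} if $A+S$ is not thick for any finite $S\subseteq K$. Finite sets are small, and smallness is preserved under translation by $M$ and multiplication by $K^\times$. The union of two small sets $A,B$ is small. To see this, it suffices to show that $A\cup B$ is not thick. Choose a finite $S\subseteq K$ with no translate in $A$. Then $t+S'+S\subseteq A\cup B$ implies $t+S'\subseteq B-S$, and $B-S$ is not thick.

A \emph{relation} is a tuple of homomorphisms $\psi_1,\dots,\psi_m:\Gamma\to\ff_2$ such that, for some distinct $a_1,\dots,a_m\in K$, we have $\sum_j\psi_j(\gamma_j)=0$ for all free $\gamma$. Let $\Gamma_0$ be the common kernel of all entries of all relations, and let $\psi:M^\times\to\Gamma/\Gamma_0$ be the natural map.

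\begin{prop}\label{P:ring}
If $\Gamma_0\neq\Gamma$, then there are finitely many pairwise independent nontrivial valuation rings $W_1,\dots,W_s$ of $M$ containing $K$, with maximal ideals $\mf m_1,\dots,\mf m_s$, such that $\psi$ vanishes on $1+\bigcap_i\mf m_i$.
\end{prop}

\begin{proof}
For $\xi\in M$ let $D_\xi$ be the set of $t\in M$ with $t(t+\xi)=0$ or $\psi(t+\xi)\neq\psi(t)$. Then $D_\xi=\xi D_1$ and $D_{\xi+\eta}\subseteq D_\xi\cup(D_\eta-\xi)$. Hence
$$\mc O=\{\xi\in M\mid D_\xi\text{ is small}\}$$
is a $K$-subspace of $M$. Translation by an element of $\mc O$ changes any $D_\xi$ only by a small set. Let
$$I=\{\xi\in M\mid c(\xi+\delta)=c(\delta)\text{ for all }\delta\in K^\times\}.$$
The set $K\cup I$ is stable under multiplication by $K$.

\smallskip
\emph{Step 1: $K\cup I\subseteq\mc O$.}
Let $(\psi_j)$ be a relation for $(a_j)$ and let $\xi\in K\cup I$. Suppose that $\gamma\in\Gamma^m$ is such that
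$$A=\{t\in M\mid c(t+a_j\xi)=\gamma_j\text{ for all }j\}$$
is not small, say $A+S_0$ is thick. Given $g\in\Gamma$, Lemma~\ref{L:HJ} applies to $H=\{\delta\in K\mid c(\xi+\delta)=g\}$ and $r=|S_0|$, and gives a finite set $S$. Some translate of $S$ is covered by the $r$ sets $A+s$ with $s\in S_0$. We thus find $t\in M$ and $\delta\in H$ with $t+a_j\delta\in A$ for all $j$. Then $x=\xi+\delta$ satisfies $c(x)=g$ and $c(t+a_jx)=\gamma_j$. So $\gamma$ is free.

Consider the functions $M\to\ff_2$ modulo those that vanish outside a small set, and let $\tau_\xi$ denote translation by $\xi$. Viewing the $\psi_j$ as such functions, we have shown that
$$\textstyle\sum_j\tau_{a_j\xi}\psi_j=0\quad\text{for all }\xi\in K\cup I.$$
Let $h\in K\cup I$ and $\xi_k=h/(a_1-a_k)$ for $2\leq k\leq m$. For $Q\subseteq\{2,\dots,m\}$, take $\xi=\sum_{k\in Q}\xi_k$ in this identity and translate by $-\sum_{k\in Q}a_k\xi_k$. Summing over $Q$ gives
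$$0=\sum_{j=1}^m\prod_{k=2}^m(1+\tau_{(a_j-a_k)\xi_k})\,\psi_j=(1+\tau_h)^{m-1}\psi_1 .$$
As $(1+\tau_h)^{2^m}=1+\tau_{2^mh}$ and $2\in K^\times$, it follows that $\psi_1$ is invariant under $K\cup I$. By symmetry this holds for every entry of every relation, which proves the claim.

\smallskip
\emph{Step 2: $\mc O$ is a proper subring of $M$.}
Let $\eta\in\mc O\smallsetminus\{0\}$ and $\xi\eta\notin\mc O$. For finite $S\subseteq K$, the set $\bigcap_{s\in S}(D_{\xi\eta}-s\eta)$ differs from $D_{\xi\eta}$ by a small set, so it is nonempty. Dividing by $\eta$, we find that $D_\xi$ is thick, whence $\xi\notin\mc O$. So $\mc O$ is a ring. The case $\eta=1$ shows that $\mc O$ is the directed union of the definable sets
$$\mc O_S=\{\xi\in M\mid D_\xi\text{ contains no translate of }S\}\qquad(S\subseteq K\text{ finite}).$$
Take $g\in\Gamma\smallsetminus\Gamma_0$. By Lemma~\ref{L:HJ} and saturation, there is $\xi\in M$ with $c(\xi+t)=g$ for all $t\in K$. Then $D_\xi$ contains the thick set $K^{\times2}$, so $\xi\notin\mc O$.

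\smallskip
\emph{Step 3: $\mc O$ has finitely many maximal ideals $\mf p$, and each $\mc O_{\mf p}$ is a nontrivial valuation ring of $M$.}
By saturation, there is a finite set $\Delta\subseteq K^\times$ such that $\mc O$ contains every $\eta$ with $c(\eta+\delta)=c(\delta)$ for all $\delta\in\Delta$. Apply Lemma~\ref{L:HJ} with $H=K^\times$, $r=|\Gamma|$ and the coefficients $0$ and $1/\delta$ for $\delta\in\Delta$. Let $S$ be the resulting set, where we may assume $|S|\geq2$. For $\xi\in M\smallsetminus K$, colour $s\in S$ by $c(\xi+s)$. We obtain $a\in S$ and $y\in K^\times$ with $c(\xi+a+y/\delta)=c(\xi+a)$ for all $\delta\in\Delta$. Then $y/(\xi+a)\in\mc O$. Thus:
\begin{equation}\label{E:weight}
\text{for every }\xi\in M\smallsetminus K\text{ there is }a\in S\text{ with }z=(\xi+a)^{-1}\in\mc O.
\end{equation}
If $z\notin\mf p$, then $\xi\in\mc O_{\mf p}$. If $z\in\mf p$, then $\xi^{-1}=z/(1-az)\in\mc O_{\mf p}$. So $\mc O_{\mf p}$ is a valuation ring of $M$, and it is nontrivial because $\mc O\neq M$. If there were distinct maximal ideals $\mf p_a$ for $a\in S$, then an element $\xi\in\mc O$ with $\xi+a\in\mf p_a$ for all $a$ would contradict \eqref{E:weight}.

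\smallskip
\emph{Step 4: $\psi$ vanishes on $1+\mf j$, where $\mf j=\bigcap_{\mf p}\mf p\mc O_{\mf p}$ is the Jacobson radical of $\mc O$.}
Given $\mf p$, choose $e\in\mc O$ congruent to $1$ modulo $\mf p$ and to $0$ modulo the other maximal ideals. Then $\mc O\smallsetminus\mf p=\{y\in\mc O\mid ey+1-e\in\mc O^\times\}$. Hence $\mc O_{\mf p}$ is a union of at most $|K|$ definable sets, and its maximal ideal is an intersection of at most $|K|$ definable sets. By saturation, $\mf j\subseteq\mc O_{S'}$ for some finite $S'\subseteq K$.

Let $\eps\in\mf j$ and $w=1+\eps\in\mc O^\times$. As $K$ is not small, some $t\in K$ lies outside $D_\delta\cup D_{\delta/w}$ for all $\delta\in S'$. For these $\delta$ we have
$$\psi(t+\delta+t\eps)=\psi(w)+\psi(t+\delta/w)=\psi(w)+\psi(t+\delta).$$
If $\psi(w)\neq0$, then $t+S'\subseteq D_{t\eps}$, contradicting $t\eps\in\mf j\subseteq\mc O_{S'}$.

\smallskip
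Finally, divide the rings $\mc O_{\mf p}$ into dependence classes and let $W_i$ be the compositum of the $i$-th class. These rings are nontrivial and pairwise independent, and $\bigcap_i\mf m_i\subseteq\mf j$.
\end{proof}

\begin{lem}\label{L:transfer}
Let $W\supseteq K$ be a nontrivial valuation ring of $M$. Let $\vf=\la a_1,\dots,a_n\ra$, with $n\geq2$, be a form over $K$ that is anisotropic over the residue field of $W$. Then $\vf$ is anisotropic over $K^v$ for some nontrivial valuation $v$ on $K$.
\end{lem}

\begin{proof}
Let $\mf m$ be the maximal ideal of $W$. The group $T=M^{\times2}(1+\mf m)$ is a union of square classes, so it is definable over $K$. By hypothesis,
\begin{equation}\label{E:Tan}
\textstyle\sum_ka_kt_k\neq0\quad\text{for all }t_1,\dots,t_n\in T\cup\{0\}\text{ not all zero}.
\end{equation}
In particular $T\neq M^\times$. The set $\{x\neq0,-1\mid1+1/x\notin T\}$ is open for $W$, is contained in $W$, and has a point in $K$. A translate $U$ of it is therefore a bounded neighbourhood of $0$, definable over $K$. The sets $aU$ with $a\neq0$ form a basis at $0$ of a V-topology in which $T$ is open. This is a first-order statement, so $K$ also carries a V-topology in which $T\cap K$ is open.

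By \cite[Theorem B.1]{EP}, this topology comes from an archimedean absolute value or from a nontrivial valuation $v$. In the first case the completion is $\mathbb C$, as $K$ is nonreal. Then the squares are dense, contradicting $T\neq M^\times$. In the second case, if $v$ has a coarsening of rank $1$, we pass to it, and then $K$ is dense in $K^v$. If not, we pass to a nontrivial nondyadic coarsening with $1+\mf m_v\subseteq T$. Suppose that $\vf$ is isotropic over $K^v$. By density, or by Springer's Theorem, there are $y\in K^n$ and $k$ with $y_k\neq0$ and $1-\vf(y)/(a_ky_k^2)\in T$. This contradicts \eqref{E:Tan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:line}]
$(a)$ If the free tuples do not generate $\Gamma^m$, then there is $a\in K^\times$ with $\psi(a)\neq0$. Take $W_1,\dots,W_s$ as in Proposition~\ref{P:ring}. If $a$ were a square in each residue field, then approximation would give $a\in M^{\times2}(1+\bigcap_i\mf m_i)$ and so $\psi(a)=0$. Hence Lemma~\ref{L:transfer} applies to $\la1,-a\ra$, contrary to the hypothesis.

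$(b)$ Let $a\in K^\times$ and let $\gamma$ be free for $(0,1)$. Choosing $g=\gamma_1+c(-a)$, we see that $\gamma_1+\gamma_2=c(1+x/t)$ is represented by $\la1,-a\ra$. So every character of $\Gamma$ that vanishes on the values of $\la1,-a\ra$ is an entry of a relation. Hence $\la1,-a\ra$ represents every class in $\Gamma_0$. It follows that the set of values of any form of dimension at least $2$, over $K$ or $M$, is stable under $\Gamma_0$. In dimension at least $3$, isotropy is therefore unaffected when a diagonal entry is multiplied by an element of $\ker\psi$.

Let $\vf=\la a_1,\dots,a_n\ra$ be anisotropic over $K$, with $n\geq3$. Then $\Gamma_0\neq\Gamma$. By Lemma~\ref{L:transfer}, it suffices to show that $\vf$ is anisotropic over the residue field of some $W_i$. Suppose not. Approximation gives $x\in(M^\times)^n$ such that, for each $i$, we have $\vf(x)\in\mf m_i$ and $x_{k(i)}\in W_i^\times$ for some index $k(i)$. Choose $e_1,\dots,e_n\in M$ with sum $1$ such that, for each $W_i$, the element $e_{k(i)}$ is close to $1$ and the others are close to $0$. Then
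$$t_k=1-e_k\vf(x)/(a_kx_k^2)\in1+\textstyle\bigcap_i\mf m_i\quad\text{and}\quad\sum_ka_kt_kx_k^2=0.$$
So $\vf$ is isotropic over $M$, and hence over $K$, a contradiction.
\end{proof}

\section{The local-global principle}\label{S:lgp}

We first show how a valuation on the base field obstructs the principle.

\begin{prop}\label{P:obstruction}
Let $n\geq2$ be such that $u(E_q)\leq n$ for all $q\in\mc P'$. Assume that there are a finite separable extension $L/E$, a nontrivial valuation $w$ on $L$, and an $n$-dimensional form $\vf$ over $L$ that is anisotropic over $L^w$. Then the local-global principle over $E(X)$ fails in dimension $2n$.
\end{prop}

\begin{proof}
Write $L=E(\theta)$ and $\vf=\la a_1,\dots,a_n\ra$, and let $p$ be the minimal polynomial of $\theta$. For $x,y\in L^n$ and $b(x,y)=\vf(x+y)-\vf(x)-\vf(y)$ we have
\begin{equation}\label{E:CS}
2w(b(x,y))\geq w(\vf(x))+w(\vf(y)),
\end{equation}
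since otherwise $b(x,y)^2-4\vf(x)\vf(y)$ would be a nonzero square in $L^w$.

Order $wL\times\zz$ lexicographically, let $\gamma=(\gamma_0,1)$ with $\gamma_0\in wL$, and extend $w$ to $L(X)$ by $w(\sum_kc_k(X-\theta)^k)=\min_k(w(c_k)+k\gamma)$. Let $\mf m$ be the maximal ideal of this extension. Consider a nonzero vector $z=\sum_kx_k(X-\theta)^k$ with $x_k\in L^n$. The minimum $\mu$ of the values $w(\vf(x_k))+2k\gamma$ is attained only once. By \eqref{E:CS}, we have $w(\vf(z))=\mu$ and $w(4a_iz_i^2)\geq\mu$ for each coordinate $z_i$ of $z$. Hence, for any $t_1,\dots,t_n\in1+4\mf m$,
\begin{equation}\label{E:even}
\textstyle w(\sum_ia_it_iz_i^2)=\mu\in wL\times2\zz.
\end{equation}

By the Chinese Remainder Theorem, there are pairwise coprime polynomials $g_1,h_1,\dots,g_n,h_n\in E[X]$ with $g_i(\theta)=h_i(\theta)=a_i$ such that all $g_i$ and $ph_i$ have even degree. Take $\gamma_0$ so large that $g_i/a_i$, $h_i/a_i$ and $p/(p'(\theta)(X-\theta))$ lie in $1+4\mf m$. Then take $\eps_1,\dots,\eps_n\in E$ of such large value that $p_i=p(X-\eps_i)$ satisfies $p_i/p\in1+4\mf m$. Avoiding finitely many choices for each $\eps_i$, we achieve that the entries of
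$$\Phi=\la g_1,\dots,g_n,p_1h_1,\dots,p_nh_n\ra$$
are pairwise coprime. By \eqref{E:even}, on nonzero vectors the two halves of $\Phi$ take values in different cosets of $wL\times2\zz$. So $\Phi$ is anisotropic. At each $q\in\mc P'$, at least $2n-1>u(E_q)$ entries have even value, so $\Phi$ is isotropic over $F_q$.
\end{proof}

\begin{cor}\label{C:nec}
If $u(E_q)\leq2$ for all $q\in\mc P'$ and the local-global principle holds over $E(X)$, then $E$ satisfies Condition $(iii)$ of Theorem A. In particular, every square-reflexive field does.
\end{cor}

\begin{proof}
Suppose that $v$ is nontrivial and $E^v$ has an extension of even degree. By Galois theory, some finite separable extension of $E^v$ contains a nonsquare $a$. It has the form $L^w$ with $L/E$ finite separable and $a\in L$. Apply Proposition~\ref{P:obstruction} to $\la1,-a\ra$. The last statement follows from Theorem~\ref{T:BG}$(a)$.
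\end{proof}

The next example completes the proof of Theorem B.

\begin{ex}
Let $E$ be the quadratic closure of $\qq$ and let $v$ extend the $2$-adic valuation. The polynomial $X^4-2X+2$ and its cubic resolvent $X^3-8X-4$ are irreducible over $\qq_2$, by their Newton polygons. So the Galois group of the quartic over $\qq^v$ contains $A_4$. As $E^v/\qq^v$ is a Galois pro-$2$ extension, the same holds over $E^v$. Hence $E$ is not square-reflexive, although every curve $Y^2=f(X)$ has $E$-rational points.
\end{ex}

To apply Proposition~\ref{P:obstruction} without a hypothesis on $u(E(X))$, we need a uniform bound for $u$ on the finite extensions of $E$.

\begin{lem}\label{L:ubound}
Let $K$ be nonreal with $\Gamma(K)$ finite and $n=u(K)>2$. There is a nontrivial valuation $v$ on $K$ such that $n\leq4\,|vK/2vK|$ and some $n$-dimensional form over $K$ is anisotropic over $K^v$.
\end{lem}

\begin{proof}
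Consider the valuation rings of $K$, including the trivial one, over whose henselisation some $n$-dimensional form over $K$ is anisotropic. There are only finitely many such forms up to isometry, and the henselisation for the intersection of a chain is the union of the henselisations for its members. By Zorn's Lemma there is a minimal such ring, with valuation $v$.

Assume that $v$ is nondyadic. The field $\kappa_v$ is nonreal and has finitely many square classes. If $u(\kappa_v)>2$, then Theorem~\ref{T:line}$(b)$ gives a form of dimension $u(\kappa_v)$ that is anisotropic over the henselisation of $\kappa_v$ at a nontrivial valuation $w$. Lift it to $K$ and add up its multiples by elements whose values represent $vK/2vK$. The resulting form has dimension $u(K^v)\geq n$, and it is anisotropic over the henselisation at the composite of $v$ and $w$. This contradicts minimality. Hence $n\leq u(K^v)\leq2\,|vK/2vK|$, and in particular $v$ is nontrivial.

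Assume that $v$ is dyadic. Let $v_1$ be its coarsest dyadic coarsening and $v_0$ its finest nondyadic coarsening. The residue field $k$ of $v_0$ on $K^{v_1}$ is a henselisation of $\kappa_{v_0}$ at a dyadic valuation of rank $1$. By density $\Gamma(k)$ is finite, so $u(k)\leq4$ by Lemma~\ref{L:dyadic}. Thus $n\leq u(K^{v_1})\leq4\,|v_0K/2v_0K|\leq4\,|vK/2vK|$.
\end{proof}

For the sufficiency of Condition $(iii)$, we reduce to split polynomials.

\begin{prop}\label{P:jac}
Let $E$ be perfect with $u(L)\leq2$ for all finite $L/E$. Let $f\in E[X]$ be nonconstant and square-free, $C$ the smooth projective curve given by $Y^2=f(X)$, and $J$ its Jacobian. If $H^1(L,J)[2]=0$ for some finite extension $L/E$, then $f$ is square-reflexive.
\end{prop}

\begin{proof}
The field $E$ has cohomological $2$-dimension at most $1$. Hence the corestriction $H^1(L,J[2])\to H^1(E,J[2])$ is surjective \cite[Chap.~I, \S3.3]{Ser}, and the Kummer sequence gives $H^1(E,J)[2]=0$. The group $H^1(E,\mathrm{Pic}\,\overline C)$ is a quotient of the torsion group $H^1(E,J)$. By the exact sequence
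$$\mathrm{Br}(E)\to\mathrm{Br}(C)\to H^1(E,\mathrm{Pic}\,\overline C)$$
we get $\mathrm{Br}(C)[2]=0$.

Let $\rho=\partial(\alpha)$ be as in Theorem~\ref{T:BG}$(b)$. The Brauer class of $\alpha$ becomes unramified over $E(C)=F(\sqrt f)$, hence trivial. It is therefore the class of a quaternion algebra $(f,g)$. Since $\partial$ factors through the Brauer group, $\rho=\partial\{f,g\}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
$(i\Rightarrow ii)$ This is contained in Theorem~\ref{T:BG}$(a)$.

$(ii\Rightarrow iii)$ By Lemma~\ref{L:ubound}, we have $u(L)\leq4\,|\Gamma(E)|$ for all finite $L/E$. Choose $L$ with $n=u(L)$ maximal. We may take $L/E$ separable, as purely inseparable extensions do not change $u$. If $n>2$, then Lemma~\ref{L:ubound} and Proposition~\ref{P:obstruction} contradict $(ii)$. So Corollary~\ref{C:nec} applies.

$(iii\Rightarrow i)$ By Theorem~\ref{T:BG}$(c)$ we may assume that $E$ is infinite and perfect. For finite $L/E$, all henselisations of $L$ at nontrivial valuations are quadratically closed, so $u(L)\leq2$ by Theorem~\ref{T:line}$(b)$. Let $f$ be nonconstant and square-free with splitting field $L$. Over $L$, the curve $C$ has an equation $Y^2=\prod_{j=1}^m(X+a_j)$ with $m$ odd. By \cite[Theorems 1.1 and 1.2]{Sch}, there is an identification
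$$\textstyle H^1(L,J[2])=\{\gamma\in\Gamma(L)^m\mid\sum_j\gamma_j=0\}$$
under which the Kummer map sends the divisor $(x,y)-\infty$, for $y\neq0$, to $(c(x+a_j))_j$. As $m$ is odd, the map $\gamma\mapsto\gamma+(g,\dots,g)$ with $g=\sum_j\gamma_j$ is a projection of $\Gamma(L)^m$ onto this group. It sends free tuples into the image of the Kummer map. By Theorem~\ref{T:line}$(a)$ the Kummer map is surjective, so $H^1(L,J)[2]=0$ and Proposition~\ref{P:jac} applies.
\end{proof}

\begin{exs}\label{E:sharp}
$(1)$ The local-global principle holds over $\mathbb R(X)$ by Witt's Theorem, but $u(\mathbb R(X))=\infty$. So Theorem A fails for real fields.

$(2)$ Let $E=\mathbb C(t_1,t_2,\dots)$. An anisotropic form over $E(X)$ involves only $t_1,\dots,t_n$ for some $n$, and it stays anisotropic at the place $X=t_{n+1}$. So $E$ satisfies $(ii)$, but not $(i)$.

$(3)$ We construct a field of cohomological $2$-dimension at most $1$ that satisfies $(iii)$ but not $(i)$, in the spirit of \cite{GJ}. The genus one curve $C$ given by $Y^2=t(X^4-t^2)$ has no point of odd degree over $\mathbb C(t)$, see \cite[7.3]{BG}. Call a geometrically integral variety \emph{admissible} if, geometrically, all its rational maps to abelian varieties are constant. By Riemann--Roch, $C$ has a point of odd degree only if it has a rational point, and it cannot acquire one over the function field of an admissible variety. By repeatedly adjoining such function fields, we obtain $E\supseteq\mathbb C(t)$ over which every admissible variety has a rational point, while $C$ has no point of odd degree. By Theorem~\ref{T:BG}$(d)$, $E$ is not square-reflexive. Weil restrictions of conics are admissible, so $u(L)\leq2$ for all finite $L/E$.

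For $p\in\mc P$ and $\eps\in E^\times$, the variety $p(x_1)p(x_2)p(x_3)p(x_4)=\eps$ is admissible. Indeed, over an algebraic closure $k$ of $E$, the generic fibre of $s=p(x_1)p(x_2)$ is a product of two curves over $k(s)$. They are geometrically integral by Eisenstein's criterion, and their function fields are rational over $k$. Their Jacobians thus have no nonzero homomorphism to an abelian variety defined over $k$. So any rational map to such a variety factors through $s$ and is constant. It follows that $v(p(x))$ is unbounded above on $E$ for each nontrivial valuation $v$. By Krasner's Lemma, $p$ has a root in $E^v$. Hence $E^v$ is algebraically closed.
\end{exs}

\section{Quasi-finite fields}\label{S:qf}

From now on $E$ is quasi-finite. It is then nonreal, and each finite extension has exactly two square classes. Fix a nonsquare $d\in E^\times$ and an algebraic closure $\overline E$. Let $G\simeq\widehat{\zz}$ be the absolute Galois group and $\sigma$ a topological generator of its pro-$2$ part. Let $K_i$ be the fixed field of $\sigma^{2^i}$, whose absolute Galois group is $\zz_2$. The \emph{level} $\ell(x)$ of $x\in\overline E$ is the least $i$ with $x\in K_i$. It is the exponent of $2$ in the degree of the minimal polynomial $p_x$ of $x$. Henselian valuations on $E$ are extended to $\overline E$ without change of notation.

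We use two facts from \cite[Section 4.4]{EP}. The residue field of the canonical henselian valuation is separably closed or has no nontrivial henselian valuation. Secondly, a field has a nontrivial henselian valuation as soon as some normal extension which is not separably closed has one. Consequently, if a field with abelian absolute Galois group has no nontrivial henselian valuation, then its henselisations at nontrivial valuations are separably closed.

\begin{thm}\label{T:qf}
The following are equivalent:
\begin{enumerate}[$(i)$]
\item $E$ has no nontrivial henselian valuation.
\item $E$ is square-reflexive.
\item The affine curve $Y^2=f(X)$ has a point of odd degree for every nonconstant square-free $f\in E[X]$.
\end{enumerate}
\end{thm}

\begin{proof}
By the preceding remark and Theorem A, $(i)$ implies $(ii)$. By Theorem~\ref{T:BG}$(d)$, $(ii)$ implies $(iii)$. Let $v$ be a nontrivial henselian valuation and take $\eps\in E^\times$ with $v(\eps)>v(8\sqrt d)$. For $x\in K_0$ we have $v(x-\sqrt d)=v(x+\sqrt d)\leq v(2\sqrt d)$, so $((x-\eps)^2-d)/(x^2-d)$ is a square in $K_0$. Hence $(iii)$ fails for $f=d(X^2-d)((X-\eps)^2-d)$.
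\end{proof}

It remains to construct square-reflexive multiples. We identify each $\Gamma(E_p)$ with $\ff_2$. If $h\in F$ is a unit at $p$, then $[h/p]\in\ff_2$ denotes the class of its residue.

\begin{lem}\label{L:sep}
Let $f\in E[X]$ be nonconstant, square-free and not square-reflexive. Then $f=h_1h_2$ for two nonsquares $h_1,h_2\in E[X]$ such that, for each $p\in\mc P'$, one of $h_1,h_2$ is a square in $F_p$. In particular:
\begin{enumerate}[$(a)$]
\item For $x\in K_i$, one of $h_1(x),h_2(x)$ is zero or a square in $K_i$.
\item $[h_2/p]=0$ for all $p\in\mc P$ dividing $h_1$, and $[h_1/p]=0$ for all $p\in\mc P$ dividing $h_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the set of $p\in\mc P'$ with $f\notin F_p^{\times2}$. By Theorem~\ref{T:BG}$(b)$, some ramification sequence $\rho$ supported in $P$ lies outside the space of all $\partial\{f,g\}$. So there is $\mu:\mc P'\to\{0,1\}$ with $\sum_p\mu(p)\rho_p=1$ and $\sum_p\mu(p)\partial_p\{f,g\}=0$ for all $g\in F^\times$. Since $\sum_p\rho_p=0$, the map $\mu$ is not constant on $P$.

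Let $h_1$ be the product of the factors $p\in\mc P$ of $f$ with $\mu(p)=1$, and set $k_p=h_1f^{\mu(p)}$. Then $k_p$ has even value at $p$ for all $p\in\mc P$. By Theorem~\ref{T:BG}$(f)$,
$$\textstyle\sum_{p\in\mc P'}\partial_p\{k_p,g\}=0\quad\text{for all }g\in F^\times.$$
Taking $g=d$ shows that $k_\infty$ has even degree. After multiplying $h_1$ by a constant, which preserves the identity, we have $k_\infty\in F_\infty^{\times2}$. Taking $g=p$ now gives $k_p\in F_p^{\times2}$ for every $p\in\mc P$. So $h_1$ is a square in $F_p$ if $\mu(p)=0$, and $h_2=f/h_1$ is a square in $F_p$ if $\mu(p)=1$. Both cases occur on $P$, so neither $h_1$ nor $h_2$ is a square.
\end{proof}

Call a square-free polynomial \emph{rigid} if it has no factorisation into two nonsquares satisfying $(b)$. The constant $d$ is rigid, and nonconstant rigid polynomials are square-reflexive.

\begin{lem}\label{L:twin}
Assume that $-1\in E^{\times2}$. Let $f$ be rigid and let $q,q'\in\mc P$ be distinct and prime to $f$. Assume that $\deg(qq')$ is even, $[f/q]=1$, and $[qq'/p]=0$ for all $p\in\mc P$ dividing $f$. Then $fqq'$ is rigid.
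\end{lem}

\begin{proof}
For distinct $p,q\in\mc P$, Theorem~\ref{T:BG}$(f)$ identifies $[q/p]$ with the class of the resultant, so $[q/p]=[p/q]$. Hence $[h/q]=[h/q']$ for every divisor $h$ of $f$. Consider a factorisation of $fqq'$ into nonsquares satisfying $(b)$, and let $f=h_1h_2$ be the induced factorisation. If the factors are $h_1q$ and $h_2q'$, then $0=[h_2q'/q]+[h_1q/q']=[f/q]$, which is false. So we may assume that they are $h_1qq'$ and $h_2$. Then $f=h_1h_2$ satisfies $(b)$, so $h_1$ is a square, and again $0=[h_2/q]=[f/q]$.
\end{proof}

Given a henselian valuation $v$, the \emph{disc} of radius $r$ around $a\in\overline E$ is the set $\{y\in\overline E\mid v(y-a)\geq r\}$. The group $G$ permutes the discs.

\begin{prop}\label{P:ramified}
Assume that $E$ has a nondyadic henselian valuation $v$ with $vE\neq2vE$. Then $E$ is weakly square-reflexive.
\end{prop}

\begin{proof}
After coarsening $v$, we may assume that $vE$ has no nonzero $2$-divisible convex subgroup. In each finite extension of $E$, and in each $K_i$, an element is a square if and only if its value is divisible by $2$. In particular $-1\in E^{\times2}$, and the groups $\Delta_i=vK_i$ satisfy $\Delta_{i+1}=\frac12\Delta_i$. The \emph{level} of $r\in v\overline E$ is the least $i$ with $r\in\Delta_i$. As $\Delta_0$ is divisible by odd integers, $\Delta_0\smallsetminus2\Delta_0$ contains arbitrarily small positive elements $\delta$. For these we have $\Delta_i=2\Delta_0+\zz\,2^{-i}\delta$, so $2\Delta_0$ is dense in $v\overline E$.

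For $x$ of level $j\geq1$, set $x^*=\sigma^{2^{j-1}}x$ and $r_x=v(x-x^*)$. Let $D_x$ be the disc of radius $r_x$ around $x$. It contains $\frac12(x+x^*)\in K_{j-1}$. As $(x-x^*)^2$ is a nonsquare in $K_{j-1}$, the value $r_x$ has level $j$. It follows that
\begin{equation}\label{E:level}
v(x-a)=\min\{v(\tfrac12(x+x^*)-a),\,r_x\}\quad\text{for }a\in K_{j-1},
\end{equation}
and this value has level $j$ only if it equals $r_x$.

Let $f_0$ be nonconstant and square-free. We first construct a rigid polynomial that is a nonsquare at every root of $f_0$. Choose a finite $G$-stable set $\Theta$ that contains these roots and is closed under $x\mapsto\frac12(x+x^*)$ for $\ell(x)\geq1$. Let $R=\{v(x-y)\mid x,y\in\Theta,\ x\neq y\}$. Take $\eta>0$ such that distinct elements of $R$ differ by more than $2\eta$. Let $\mc D$ be a set of representatives for the $G$-orbits of the discs $D_x$ with $x\in\Theta$ and $\ell(x)\geq1$.

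Consider $D\in\mc D$, with radius $r$ of level $e$. Choose $a\in D\cap\Theta$ of minimal level $i$, so that $i<e$. If $i\geq1$, then $r_a<r$ by minimality. Choose $u,u'\in K_0^{\times2}$ with
$$r-\eta<v(u')<r<v(u)<r+\eta,$$
and set $b=a+u$, $b'=a+u'$ and $g_D=p_bp_{b'}$. Both $b$ and $b'$ have level $i$, so $\deg(g_D)$ is even, and $D_b=D_{b'}=D_a$ if $i\geq1$. Moreover $p_b\neq p_{b'}$, because $v(b'-\tau a)<r<v(b-a)$ for all $\tau\in G$.

\smallskip
\emph{Claim. Let $x$ lie in $\Theta$ or be one of the two points chosen for another disc in $\mc D$. Then $g_D(x)\neq0$, and $[g_D/p_x]=1$ if and only if $\ell(x)\geq1$ and $D_x$ is conjugate to $D$.}
\smallskip

For $\tau\in G$, the value $v(x-\tau a)$ equals $r$ or lies outside $[v(u'),v(u)]$. For $x\in\Theta$ this is clear. Let $x=\tilde a+\tilde u$ belong to $\tilde D\neq D$. Then $v(x-\tau a)=\min\{v(\tilde a-\tau a),v(\tilde u)\}$, and an exception would force $\tilde D$ to have radius $r$ and to contain $\tau a$, that is, $\tilde D=\tau D$. In particular $g_D(x)\neq0$.

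The field $L=E(a,u,u')$ has odd degree over $E(b)$ and over $E(b')$. Hence $g_D$ agrees, up to a square in $F$, with
$$\prod_{\tau\in\mathrm{Gal}(L/E)}\frac{X-\tau b}{X-\tau b'}.$$
At $x$, the factor for $\tau$ has value $r-v(u')$ if $v(x-\tau a)=r$. Otherwise it has value $0$ or $v(u)-v(u')$, which lie in $2\Delta_0$. Suppose that $v(x-\tau_0a)=r$ for some $\tau_0$. Then $\ell(x)\geq e$. Since $v(\tau a-\tau_0a)\neq r$ for reasons of level, we have $v(x-\tau a)=r$ exactly when $\tau D=\tau_0D$. The number of these $\tau$ is odd: if $i=0$ then $[L:E]$ is odd, and if $i\geq1$ then the involution in $\mathrm{Gal}(L/E)$ sends $a$ to $a^*\notin D$. So $v(g_D(x))\equiv r$ modulo $2\Delta_{\ell(x)}$. Altogether, $[g_D/p_x]=1$ if and only if $\ell(x)=e$ and $v(x-\tau a)=r$ for some $\tau$. By \eqref{E:level}, this proves the claim.

\smallskip
Now start with $f=d$ and multiply by the polynomials $g_D$ in order of increasing $e$. We check that Lemma~\ref{L:twin} applies at each step. The roots of the current product $f$ have level less than $e$, so $[g_D/p]=0$ for all $p$ dividing $f$. If $i=0$, then $d$ is the only one of the factors $d,g_{\tilde D}$ of $f$ that is a nonsquare at $b$. If $i\geq1$, the only one is the $g_{\tilde D}$ with $\tilde D$ conjugate to $D_a$, and it is present because $i<e$. Thus $[f/p_b]=1$.

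The final product $f$ is therefore rigid, and the same count gives $[f/p]=1$ for all $p\in\mc P$ dividing $f_0$. For each such $p$ in turn, multiply by $p(X)p(X-\eps)$ with $\eps\in E^\times$ of large value. This factor is a nonzero square at the roots of the current product and at the other roots of $f_0$. By Lemma~\ref{L:twin} we arrive at a rigid multiple of $f_0$.
\end{proof}

In the remaining cases we add roots so that the relevant clusters of roots have odd size. This is suggested by the description of the reduction of hyperelliptic curves through clusters in \cite{DDMM}. In the dyadic case a disc need not contain a point of odd degree over its field of definition. We then use approximate centres, as in \cite{Ax}.

\begin{prop}\label{P:divisible}
Assume that every nondyadic henselian valuation on $E$ has a $2$-divisible value group. Then $E$ is weakly square-reflexive.
\end{prop}

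\begin{proof}
Let $v$ be the canonical henselian valuation of $E$. If $v$ is nondyadic, then all henselisations of $\kappa_v$ at nontrivial valuations are separably closed.

If $v$ is dyadic, we replace it by its coarsest dyadic coarsening. Then $v(2)$ lies in an archimedean convex subgroup $\Lambda$ of $v\overline E$. A finite extension $L/E$ has the same two square classes as the residue field of its finest nondyadic coarsening. By Lemma~\ref{L:dyadic},
\begin{equation}\label{E:deep}
\text{for }0<\eta\in\Lambda\text{ there is a nonsquare }e\in L\text{ with }v(e-1)>v(4)-\eta.
\end{equation}
Hence $vL$ is $2$-divisible, and \eqref{E:deep} also holds for the fields $K_i$. In both cases each $K_i$ has value group $v\overline E$ and an infinite residue field.

\smallskip
\emph{Step 1: construction of $f$.}
Let $f_0$ be square-free of degree at least $2$, with set of roots $\Theta_0$ and splitting field $N$, and let $n=[N:E]$. A \emph{vertex} is a disc of radius $v(\theta-\theta')$ around $\theta$, for distinct $\theta,\theta'\in\Theta_0$. The \emph{classes} of a disc of radius $r$ are its equivalence classes for the relation $v(y-y')>r$. If a class of a vertex $D$ meets $\Theta_0$, then it contains either a single point of $\Theta_0$ or a largest vertex. We call these points and vertices the \emph{children} of $D$.

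In the nondyadic case set $\eta=0$. In the dyadic case take $0<\eta\in\Lambda$ smaller than all positive differences between radii of vertices, and such that $(n+1)|\Theta_0|\eta<v(2)$.

In each $G$-orbit of vertices with an even number of children, choose one vertex $D$. Let $r$ be its radius, let $\theta\in D\cap\Theta_0$, and let $i$ be minimal with $\sigma^{2^i}D=D$. We claim that there are $b\in K_i$ and $r'\in[r-\eta,r]$ such that
$$v(b-\theta')=r'\quad\text{for all }\theta'\in D\cap\Theta_0,$$
with $b\in N$ in the dyadic case.

In the nondyadic case, the average of the orbit of $\theta$ under $\sigma^{2^i}$ lies in $D\cap K_i$. So $K_i$ meets infinitely many classes of $D$, and we take $b$ in one that avoids $\Theta_0$.

In the dyadic case, we descend from $N$ to $N\cap K_i$ by quadratic steps $L'/L$, whose automorphisms $x\mapsto\overline x$ preserve $D$. Suppose that $x\in L'$ satisfies $v(x-\theta)>r-\eta'$, where $0<\eta'\in\Lambda$. Then so does $\overline x$. By \eqref{E:deep}, we can write $L'=L(\sqrt e)$ such that $\lambda=\frac12(1+\sqrt e)$ has $v(\lambda)=v(\overline\lambda)>-\eta'$. As $\lambda+\overline\lambda=1$, the element $x'=\lambda x+\overline{\lambda x}$ of $L$ satisfies $v(x'-\theta)>r-2\eta'$. Starting with $x=\theta$ and $\eta'=\eta/n$, we obtain $b\in N\cap K_i$ with $v(b-\theta)>r-\eta$. If $b\in D$, we add to $b$ an element of $N\cap K_i$ with value strictly between $r-\eta$ and $r$. This is possible because $v(N\cap K_i)$ is $2$-divisible and hence equal to $vN$. The claim follows.

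Let $B(D)$ be the orbit of $b$ under the stabiliser of $D$. It has odd size. Set $B(\tau D)=\tau B(D)$ for $\tau\in G$, and $B(D)=\emptyset$ for vertices with an odd number of children. Define
$$\Theta=\Theta_0\cup\bigcup_DB(D)\quad\text{and}\quad f=\prod_{x\in\Theta}(X-x)\in E[X].$$
In the dyadic case $\deg(f)\leq(n+1)|\Theta_0|$.

\smallskip
\emph{Step 2: choice of a vertex.}
Put $S(\theta)=\{\theta\}$ for $\theta\in\Theta_0$. Recursively, let $S(D)$ be the union of the \emph{parts} of the vertex $D$, namely of the sets $S(D')$ for the children $D'$, and of $B(D)$ if it is nonempty. By the choice of $\eta$, the set $S(D')$ is the intersection of $\Theta$ with the class of $D$ containing $D'$. If $B(D)\neq\emptyset$, let $D^+\supseteq D$ be the disc of radius $r'$; otherwise let $D^+=D$ and $r'=r$. Then $B(D)$ is the intersection of $\Theta$ with the classes of $D^+$ that avoid $\Theta_0$. So the parts of $D$ are disjoint, their number is odd, and by induction each has odd size. In particular $\deg(f)$ is odd.

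Suppose that $f$ is not square-reflexive, and write $f=h_1h_2$ as in Lemma~\ref{L:sep}. Neither factor is constant, for otherwise neither would be a square in $F_\infty$. Give a subset of $\Theta$ of odd size the colour $k$ if it contains an odd number of roots of $h_k$. If all parts of $D$ have the same colour, then $S(D)$ has that colour. Each nonempty $B(D)$ consists of conjugates, so all its points have its colour. Since both colours occur among the points of $\Theta$, some vertex $D$ has parts of both colours. Fix this vertex, with its radii $r,r'$ and a point $\theta\in D\cap\Theta_0$. Then:
\begin{equation}\label{E:odd}
\text{each of }h_1,h_2,f\text{ has an odd number of roots in some class of }D\text{ or }D^+.
\end{equation}
Choose $K=K_j$ containing $\Theta$, and $\pi\in K$ with $v(\pi)=r$. We will contradict Lemma~\ref{L:sep}$(a)$.

\smallskip
\emph{Step 3: the nondyadic case.}
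Here $D^+=D$. Write $h_k(\theta+\pi Y)=c_kH_k(Y)$, where $c_k\in K^\times$ and $H_k$ has integral coefficients and reduction $\prod_l(Y+a_l)^{m_{kl}}$. The distinct elements $-a_l$ correspond to the classes of $D$ that meet $\Theta$. Increasing $j$, we may assume that $c_1,c_2\in K^{\times2}$. The sum of all $m_{kl}$ is $|S(D)|$, which is odd. Say $\sum_lm_{1l}$ is even and $\sum_lm_{2l}$ is odd. By \eqref{E:odd}, some $m_{1l}$ is odd.

The residue field $\kappa$ of $K$ is infinite, nonreal and algebraic over $\kappa_v$, and it has two square classes. So Theorem~\ref{T:line}$(a)$ gives a free tuple $\gamma$ with $\sum_lm_{1l}\gamma_l\neq0$. Adding a constant tuple does not change this sum, and it lets us achieve $\sum_lm_{2l}\gamma_l\neq0$ as well. Hence the reductions of $H_1$ and $H_2$ both take nonsquare values at some point of $\kappa$. A lift of this point gives the contradiction.

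\smallskip
\emph{Step 4: the dyadic case.}
For a nonconstant $h=\sum_lc_l(X-\theta)^l$, set
$$w_s(h)=\min_l\,(v(c_l)+ls)\quad\text{and}\quad\delta_s(h)=w_s(h')+s-w_s(h)\geq0.$$
As a function of $s$, the quantity $\delta_s(h)$ is piecewise linear with slopes of absolute value at most $\deg(h)$. It vanishes if $h$ has an odd number of roots in a class of the disc of radius $s$ around $\theta$, because the reduction of $h$ on that disc then has nonzero derivative. By \eqref{E:odd}, we get $\delta_r(h)\leq\eta\deg(f)<v(2)$ for $h=h_1,h_2,f$.

As the residue field of $K$ is infinite, there is $x\in D\cap K$ at which these three polynomials and their derivatives have the values given by $w_r$. Then $v(x-y)\leq r$ for all $y\in\Theta$. Moreover, the elements $\lambda_k=\pi h_k'(x)/h_k(x)$ for $k=1,2$ and their sum $\pi f'(x)/f(x)$ have values in $[0,v(2))$.

Let $\mf m$ be the maximal ideal of $v$ on $K$ and $\chi:K^\times\to\ff_2$ the square class map. Since $\chi$ vanishes on $1+4\mf m$, the map $z\mapsto\chi(1+z)$ is additive on $2\mf m$, and
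$$\chi(h_k(x+\pi z))=\chi(h_k(x))+\chi(1+\lambda_kz)\quad\text{for }z\in2\mf m.$$
By \eqref{E:deep}, the two characters $z\mapsto\chi(1+\lambda_kz)$ of $2\mf m$ and their sum are nonzero. Together they therefore map $2\mf m$ onto $\ff_2^2$. So there is $z$ for which $h_1(x+\pi z)$ and $h_2(x+\pi z)$ are both nonsquares, which is the desired contradiction.
\end{proof}

Theorem C follows from Theorem~\ref{T:qf} and Propositions~\ref{P:ramified} and~\ref{P:divisible}. We close with a positive answer to \cite[Question 6.6]{BG} for quasi-finite fields.

\begin{cor}\label{C:single}
Over a quasi-finite field $E$, a square-free polynomial $f$ is square-reflexive if and only if the local-global principle over $E(X)$ holds for $4$-dimensional forms of determinant $f$.
\end{cor}

\begin{proof}
Square-reflexivity implies the principle by \cite[Theorem 6.1]{BG}. For the converse, let $\rho$ be as in Theorem~\ref{T:BG}$(b)$. By Theorem C and Theorem~\ref{T:BG}$(e)$, we have $\rho=\partial\{g,h\}$ for some $g,h\in F^\times$. Over each $F_p(\sqrt f)$ this symbol is unramified, and hence zero. By \cite[Proposition 2.1]{BG}, the form $\la f,-g,-h,gh\ra$ is isotropic over every $F_p$. It is thus isotropic over $F$, and the same proposition shows that $f$ is a slot of $\{g,h\}$.
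\end{proof}

\end{document}
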